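# Spin-1 loops in $H\to\gamma\gamma$ beyond the Standard Model: a sign rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciapaglia, Deandrea and Llodra-Perez described new physics in $H\to\gamma\gamma$ and $gg\to H$ by two parameters, $\kappa_{\gamma\gamma}$ and $\kappa_{gg}$, and found in examples that different classes of models occupy different quadrants. We prove such a rule for the spin-1 loops. It applies to gauge theories with a non-negatively curved scalar manifold and a Higgs along a geodesic, under either of two conditions met by the usual Little Higgs, composite Higgs, Gauge Higgs and brane Higgs models. For every $N$, the normalised Higgs couplings of the $N$ lightest $W$-like vectors add up to at most one. For vectors of any other charge or colour they add up to at most zero. The spin-1 contribution therefore has $\kappa_{\gamma\gamma}\ge0$ and $\kappa_{gg}\ge0$. This one-loop result holds for any gauge group and number of resonances, to all orders in $v/f$, and with the exact Higgs mass dependence. The bounds are attained by known models.

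## 1 Introduction

The Higgs boson couples to photons and gluons only through loops, so any charged or coloured state whose mass depends on the Higgs field competes with the $W$ and the top. Ref. [1] collected these effects in two parameters, $\kappa_{\gamma\gamma}$ and $\kappa_{gg}$, and computed them in a list of models in four and five dimensions. Models of the same kind fell in the same region of the plane. To exclude a class of models by a measurement, however, one must know that the region belongs to the whole class. The question matters most for vectors, whose loop function is about five times that of a fermion.

Much has been learned since about particular cases. For a light Higgs, the low-energy theorem [2] reduces the sum over states to the derivative of a determinant, a method applied to five-dimensional fermion towers in [3]. The vector sum has been evaluated for a warped brane Higgs [4], where the Higgs mass dependence is also known [5], and for specific composite Higgs models [6]. In Gauge Higgs models, the Kaluza-Klein (KK) couplings were found to alternate in sign in the examples studied [7].

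The closest general statement is due to Low, Rattazzi and Vichi [8]. They correlated the sign of the dimension-six photon operator with the cancellation of the quadratic divergence by a new set of gauge bosons. A recent systematic study of signs at dimension six [9] treats Higgs kinetic and four-fermion operators. On the other hand, if the Higgs couplings of a $W'$ are taken as free parameters, its loop can enhance the diphoton rate [10, 11].

Here we prove an inequality for the whole spin-1 sector. It does not assume naturalness, a particular gauge group or an expansion in $v/f$. It also bounds every partial sum over the spectrum, whereas the determinant gives only the total. This is what allows us to keep the exact Higgs mass dependence.

We use the geometric description of the scalar sector [12]. The proofs draw on the index form method of comparison geometry [13] and on the concavity of Jacobi fields found by Verdiani and Ziller [14]. The additional ingredients are the mirror symmetry provided by the centre of SU(2)$_L$ and a treatment of the $W$ pole at vanishing Higgs field.

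Section 2 states the result, sections 3 and 4 apply it in four and five dimensions, and section 5 gives numerical values. The proofs are in the appendices.

## 2 Definitions and notations

Let $v=(\sqrt2G_F)^{-1/2}$. A vector of mass $m_n$ with coupling $g_{nn}HV_n^\dagger V_n$ has the normalised coupling and loop weight

$$
s_n=\frac{v\,g_{nn}}{2m_n^2},\qquad w_n=-A_W(\tau_n),\qquad \tau_n=\frac{m_H^2}{4m_n^2},
\tag{2.1}
$$

where, for $\tau\le1$ [1, 2],

$$
A_W(\tau)=-\frac{2\tau^2+3\tau+3(2\tau-1)\arcsin^2\sqrt\tau}{\tau^2}.
$$

In the Standard Model (SM), $s_W=1$. The spin-1 parts of the parameters of [1], including the change in the $W$ coupling, are

$$
\kappa^V_{\gamma\gamma}=\frac{3}{4A_t}\Big[w_W-\sum_nN_{c,n}Q_n^2\,w_ns_n\Big],\qquad
\kappa^V_{gg}=-\frac{2}{A_t}\sum_nC(r_n)\,w_ns_n .
\tag{2.2}
$$

Here $A_t\simeq4/3$ is the top loop function, $C(r)$ is the colour index, and a real multiplet counts one half. A positive $\kappa^V_{\gamma\gamma}$ works against the $W$ loop.

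Write $\arcsin^2\sqrt\tau=\sum_{p\ge1}a_p\tau^p$, with $a_1=1$ and $a_{p+1}/a_p=2p^2/[(p+1)(2p+1)]<1$. Then

$$
-A_W(\tau)=2+3\sum_{p\ge0}(2a_{p+1}-a_{p+2})\tau^p=7+\tfrac{22}{15}\tau+\dots
\tag{2.3}
$$

has positive coefficients. The weights $w_n$ are therefore at least 7, and they decrease with the mass.

### 2.1 The gauge sector

We consider any compact gauge group containing the SM one, acting by isometries on any Riemannian scalar manifold:

$$
\mathcal L=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12g_{ij}D_\mu\phi^iD^\mu\phi^j-V(\phi),\qquad
D_\mu\phi=\partial_\mu\phi+A^a_\mu K_a .
\tag{2.4}
$$

The gauge couplings are constants, absorbed in the Killing vectors $K_a$. The potential is arbitrary and may be generated by loops. Photon and gluon couplings are diagonal in the mass basis and of Yang–Mills form, so (2.2) applies. We make three assumptions.

1. **Higgs direction.** There is a point $\gamma(0)$ where the unbroken gauge group is the SM one. The unit-speed geodesic $\gamma(t)$ leaves it along the neutral component of a Higgs doublet, orthogonally to the gauge orbit. The vacuum is $\gamma(h)$, and the physical Higgs is the fluctuation $\gamma(h+H)$. For a pseudo-Goldstone Higgs this is the usual parametrisation $e^{i(h+H)T/f}$, with no other scalar shifted or mixed with $H$.
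2. **Spectrum.** No charged or coloured vector other than the gluon is massless for $0<t\le h$. In the vacuum all of them are heavier than $m_H/2$, and the $W$ is the lightest colourless one of unit charge.
3. **Fermi constant.** Muon decay proceeds by vector exchange between unmixed lepton doublets. This is used only to compare $v$ with $h$.

We group the massive vectors into *sectors* of fixed charge and colour, keeping one colour component. In a sector with $d$ vectors, let $J(t)$ be the matrix whose columns are the corresponding Killing vectors at $\gamma(t)$, written in a parallel orthonormal frame. The mass-squared matrix and the Higgs couplings are

$$
G(t)=J(t)^\dagger J(t),\qquad g_{mn}=c_m^\dagger G'(h)\,c_n ,
\tag{2.5}
$$

where the $c_n$ are orthonormal eigenvectors of $G(h)$, ordered by increasing mass. Killing vectors obey the Jacobi equation along a geodesic:

$$
J''+RJ=0,\qquad R(t)=\mathrm{Riem}(\,\cdot\,,\gamma')\gamma' .
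\tag{2.6}
$$

The matrix $R$ is Hermitian. It vanishes for linear scalars and is non-negative on compact symmetric spaces.

In the $W$ sector, the kernel of $J(0)$ is spanned by the charged SU(2)$_L$ generator $u$. We normalise $u$ so that $e_W=J'(0)u$, the charged direction of the doublet, is a unit vector, and we define $F=|J(h)u|$. In all other sectors we set $u=e_W=0$.

### 2.2 A bound on the Higgs couplings

We ask that each sector satisfy one of the following two conditions.

**(a) No extra vertex.** The range of $J'(0)$ is contained in the span of $e_W$. In physical terms, in the unbroken phase the heavy vectors have no cubic vertex with the doublet other than their coupling to its SU(2)$_L$ current. In addition, on $[0,h]$ and for some constant $k\ge0$,

$$
k\,e_We_W^\dagger\le R(t)\le\Big(\frac{\pi}{2h}\Big)^2 .
$$

Any number of physical charged scalars is allowed.

**(b) No mixing with physical scalars.** The scalar manifold is a symmetric space of non-negative curvature, flat factors included, and $J(t)$ takes values in a fixed $d$-dimensional subspace. The last requirement is automatic if no physical scalar has the charge and colour of the sector. Any Higgs-induced mixing among the vectors is allowed.

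**Main result.** *Under assumptions 1–3 and either (a) or (b), for every $N\le d$,*

$$
\boxed{\ \sum_{n=1}^Ns_n\le\eta\le1\ \ \text{in the $W$ sector},\qquad
\sum_{n=1}^Ns_n\le0\ \ \text{in every other sector}.\ }
\tag{2.7}
$$

*The constant is*

$$
\eta=\begin{cases}
v\sqrt k\cot(\sqrt k\,h)\le\sqrt{1-kv^2}&\text{in case (a)},\\[2pt]
vF^2/h^3\le v/h&\text{in case (b)},
\end{cases}
\tag{2.8}
$$

*with $\eta=v/h$ for $k=0$. In case (a), the bound holds for any subset of the states.*

The two cases are proved in appendices B and C.

In case (b) the total is also known in closed form. Let $t_\ell>0$ be the points of the extended geodesic where $\mu_\ell$ vectors of the sector become massless. Then

$$
\sum_{n=1}^ds_n=\frac vh\Big[\mu_0-\sum_{t_\ell>0}\frac{2\mu_\ell h^2}{t_\ell^2-h^2}\Big],
\tag{2.9}
$$

with $\mu_0=1$ in the $W$ sector and $\mu_0=0$ otherwise. The gauge couplings do not appear.

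### 2.3 Consequences for $\kappa_{\gamma\gamma}$ and $\kappa_{gg}$

Set $w_{d+1}=0$ and sum by parts in each sector:

$$
\sum_{n=1}^dw_ns_n=\sum_{N=1}^d(w_N-w_{N+1})\sum_{n=1}^Ns_n .
\tag{2.10}
$$

The differences are non-negative by (2.3). The sum is thus at most $\eta\,w_W$ in the $W$ sector and at most zero in the others. Substituting in (2.2) gives

$$
\boxed{\ \kappa^V_{\gamma\gamma}\ \ge\ \frac{3w_W}{4A_t}\,(1-\eta)\ \ge\ 0,\qquad \kappa^V_{gg}\ \ge\ 0 .\ }
\tag{2.11}
$$

No state has been treated in the light Higgs approximation.

## 3 Models of New Physics in 4 dimensions

### 3.1 Little Higgs models

Take a compact symmetric coset whose gauged algebra is invariant under the involution that defines the coset. Each gauge generator then splits into an even and an odd gauge generator. The even one is unbroken at $\gamma(0)$, so in our sectors it is a multiple of $u$. The odd one is a transvection, whose covariant derivative vanishes at $\gamma(0)$.

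Condition (a) therefore holds for all gauge couplings, as long as $h\sqrt R\le\pi/2$. This covers the Littlest Higgs with vanishing triplet VEV and the SU(6)/Sp(6) model with aligned doublets [15]. The Simplest Little Higgs [16] has no physical charged scalar and lives on $S^5\times S^5$, so it satisfies (b). It also satisfies (a), because the $W'$ Killing vector is proportional to a cosine of $t$ on each sphere.

Collective symmetry breaking strengthens the bound. Suppose that $\sum_nm_n^2$ in the $W$ sector does not depend on $t$, so that $\sum_nm_n^2s_n=0$. We may then replace $w_n$ in (2.10) by $w_n-w_d\,m_n^2/m_d^2$, which is still non-negative and non-increasing. This gives

$$
\kappa^V_{\gamma\gamma}\ge\frac{3}{4A_t}\Big[(1-\eta)\,w_W+\eta\,w_d\,\frac{m_W^2}{m_d^2}\Big],
\tag{3.1}
$$

where $m_d$ is the mass of the heaviest $W'$. For $w_d\to7$ and $\eta\to1$, the last term is the single-partner contribution $\frac{63}{16}m_W^2/m_{W'}^2$ of [1]. It now bounds models with any number of partners.

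Equation (3.1) cannot be improved. In the Simplest Little Higgs with equal decay constants, put $\theta=h/2f$. Then

$$
m_W=gf\sin\theta,\qquad m_{W'}=gf\cos\theta,\qquad v=2f\sin\theta,\qquad k=\frac1{4f^2}.
$$

Hence $s_W=\eta=\cos\theta$ and $s_{W'}=-\eta\,m_W^2/m_{W'}^2$, and (3.1) is an equality.

Case (a) also has a tree-level consequence. By (B.2) below, the matrix $g_{mn}$ has at most one positive eigenvalue. If $g_{HWW}>0$, every $W'$ must therefore satisfy

$$
g_{HWW}\,g_{HW'W'}\le|g_{HWW'}|^2 .
\tag{3.2}
$$

The right-hand side governs $W'\to WH$. In particular, a $W'$ that is odd under a parity has $g_{HW'W'}\le0$. The positive coupling used for a diphoton enhancement in [10] cannot arise in this class.

### 3.2 Composite Higgs models

With only the SM group gauged, SO(5)/SO(4) satisfies (a) with $k=1/f^2$ and $v=f\sin(h/f)$. It has $s_W=\eta=\sqrt{1-v^2/f^2}$, so it saturates (2.11).

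Resonances can be added through a moose, whose link fields take values in compact groups or symmetric cosets. The scalar manifold is then a product of symmetric spaces. If the only uneaten Goldstone bosons form the Higgs doublet, (b) holds for any graph, gauge couplings and decay constants. The determinant sum rules of [6] are special cases of (2.9).

### 3.3 Models that evade the bound

An expansion in $h$ shows what is needed to reverse the sign. Choose the heavy generators $b_i$ such that the vectors $e_i=J(0)b_i$ are orthonormal and $J'(0)b_i\perp e_W$. Write

$$
J'(0)b_i=\sum_jS_{ji}e_j+Ae_i ,
$$

where $Ae_i$ is orthogonal to $e_W$ and to all the $e_j$. The Hermitian matrix $S$ is the vertex of the doublet with two heavy vectors. The map $A$ is its vertex with a heavy vector and a physical scalar.

Without assuming (a) or (b), appendix A gives, in the $W$ sector,

$$
\sum_ns_n=\frac vh\Big[1-h^2\Big(\tfrac13e_W^\dagger Re_W+\sum_ie_i^\dagger Re_i+\mathrm{Tr}\,S^2-\mathrm{Tr}\,A^\dagger A\Big)+O(h^4)\Big].
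\tag{3.3}
$$

At this order the total can exceed one in only three ways:

- the curvature is negative;
- the vertex $A$ with a physical charged scalar is present;
- assumption 1 or 3 fails, for example through a triplet VEV or mixing with a radial mode.

As a check, consider the Littlest Higgs. At equal gauge couplings its masses are [15]

$$
m_W=\frac{gh}2\Big(1-\frac{h^2}{12f^2}\Big),\qquad m_{W_H}=gf\Big(1-\frac{h^2}{8f^2}\Big).
$$

They correspond to $e_W^\dagger Re_W=1/(2f^2)$ and $e_1^\dagger Re_1=1/(4f^2)$, with $S=A=0$. For leptons charged under one SU(2), $v^{-2}=F^{-2}+1/(4f^2)$, so $v/h=1-5h^2/(24f^2)$. Equation (3.3) then gives $\sum_ns_n=1-\frac58v^2/f^2$. This is the result quoted in [1] for zero triplet VEV and $A_W=-7$.

## 4 Models of New Physics in extra dimensions

We regard a five-dimensional gauge theory as the continuum limit of its deconstruction [17]. The warp factor and the brane kinetic terms only change the couplings on the sites and the decay constants of the links. The bound $\sum_{n\le N}s_n\le v/h$ does not depend on these quantities or on the number of sites. It therefore passes to the first $N$ KK modes. By (2.10), the bounds $\kappa^V_{\gamma\gamma}\ge0$ and $\kappa^V_{gg}\ge0$ hold for every truncation of the towers by mass, and hence for their sum.

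### 4.1 Gauge Higgs

The link fields are group valued, and the Wilson line moves each of them along a one-parameter subgroup, which is a geodesic. If the Higgs doublet is the only zero mode of $A_5$, condition (b) holds. This includes the SU(3) and SO(5)$\times$U(1) models in any geometry.

For SU(3), let $\alpha\propto h$ be the Wilson line parameter of [1]. One charged vector becomes massless at each integer $\alpha$, so (2.9) gives

$$
\sum_ns_n=\frac vh\,\pi\alpha\cot\pi\alpha
\tag{4.1}
$$

for any warp factor and number of sites. This agrees with the flat KK sum of [1].

In flat space the masses are proportional to $\alpha,\,1-\alpha,\,1+\alpha,\dots$, and

$$
\frac hv\,s_n=1,\ \ -\frac{\alpha}{1-\alpha},\ \ \frac{\alpha}{1+\alpha},\ \dots
$$

The first and third terms alone add up to more than one, so the ordering by mass is essential in case (b). The cancellations observed in [7] are instances of (2.7).

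A tower with twisted boundary conditions has no light mode, and it must contribute $\kappa_{\gamma\gamma}\ge0$. The negative sum $-\pi c\alpha\tan\pi c\alpha$ found for such a tower in [1] agrees with this. The minus sign printed there in the resulting $\kappa_{\gamma\gamma}(X)$ should be a plus.

### 4.2 Brane Higgs

Here the doublet is a linear field on one site and the links do not move along $\gamma$. There is no physical charged scalar, so (b) holds with $F=h$. The mass matrix is $G=G_0+t^2G_2$, where $G_2$ has rank one and $G_0u=0$. Thus $\det G\propto t^2$ and $\sum_ns_n=v/h$, which saturates (2.7) at $N=d$.

This is the sum rule observed in [1] and derived in [4]. Equation (2.11) adds that the remainder due to the finite Higgs mass has a fixed sign in every geometry.

### 4.3 Bulk Higgs

With a doublet in the bulk we again have $G=G_0+t^2G_2$, with $G_0,G_2\ge0$, but $G_2$ has higher rank. Now

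$$
\frac hv\sum_ns_n=\mathrm{Tr}\big(h^2G^{-1/2}G_2G^{-1/2}\big)>1 ,
$$

because the matrix is non-negative, has one eigenvalue equal to one, and has rank larger than one. The charged KK scalars supply the vertex $A$ of (3.3), and the inequality (3.2) is reversed.

In Universal Extra Dimensions $v=h$, and the $W$ tower gives $\kappa^V_{\gamma\gamma}<0$ [1]. A restriction on vector–scalar mixing is therefore necessary. This also explains the opposite signs found in [1] for Gauge Higgs and bulk Higgs models.

## 5 Numerical results

For $m_H=125$ GeV one has $w_W=8.32$ and $\frac43A_t=1.84$ [10], so

$$
\kappa^V_{\gamma\gamma}\ge4.5\,(1-\eta).
\tag{5.1}
$$

In case (a), $kv^2=0.01$, $0.05$ and $0.1$ give $\kappa^V_{\gamma\gamma}\ge0.022$, $0.11$ and $0.23$, whatever the spectrum of heavy vectors.

Suppose further that the vectors are colourless, and that all other states contributing to the loops have the charge and colour of the top. Then $\kappa_{\gamma\gamma}-\kappa_{gg}=\kappa^V_{\gamma\gamma}$, and the model lies in the half-plane $\kappa_{\gamma\gamma}\ge\kappa_{gg}$.

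Let $c_\gamma$ and $c_g=1+\kappa_{gg}$ be the photon and gluon amplitudes divided by their SM values. The bound reads

$$
c_\gamma\le\frac{8.32\,\eta-1.84\,c_g}{6.48}\le1.28-0.28\,c_g .
\tag{5.2}
$$

A measurement above this line would exclude all such models together, for any number of $W'$ bosons and top partners.

## 6 Conclusions

We have proved that, under the conditions of section 2, spin-1 loops move a model into the closed quadrant $\kappa_{\gamma\gamma}\ge0$, $\kappa_{gg}\ge0$. The $W$ and all the heavier vectors together contribute no more to $H\to\gamma\gamma$ than the SM $W$ does alone. The result follows from a bound on every partial sum of the Higgs couplings, which is exact in $v/f$ and is saturated by known models.

On a non-negatively curved symmetric space, and under assumptions 1–3, an enhancement from vector loops therefore requires a physical charged scalar.

The statement is restricted to one loop and to the two-derivative action (2.4). Field-dependent gauge kinetic terms give additional, cutoff-dependent contributions [11]. We claim no sign rule for fermion or scalar loops, for which the examples of [1] show both signs.

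## Appendix A: vector masses along the Higgs direction

Colour and electric charge fix $\gamma$ pointwise. They therefore commute with parallel transport and with $R$, and the sectors decouple. We need three further properties.

**Wronskian.** For a Killing vector, $\langle K_a,\gamma'\rangle$ is constant along a geodesic. It vanishes at $t=0$ by assumption 1, and hence for all $t$. Thus $H$ is canonically normalised and does not mix with the vectors, which gives (2.5). Since $\nabla K_a$ is antisymmetric,

$$
\langle K_a,K_b'\rangle-\langle K_a',K_b\rangle=-\langle\gamma',[K_a,K_b]\rangle=0 ,
$$

because the commutator is again a gauge Killing vector. Therefore

$$
J^\dagger J'=J'^\dagger J .
\tag{A.1}
$$

At $t=0$ this shows that $e_W$ is orthogonal to the range of $J(0)$ and that $S$ is Hermitian.

**Mirror symmetry.** The element $-1$ of SU(2)$_L$ fixes $\gamma(0)$ and reverses $\gamma'(0)$, so it maps $\gamma(t)$ to $\gamma(-t)$. It acts on each sector by a unitary matrix $\Gamma$, and

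$$
G(-t)=\Gamma\,G(t)\,\Gamma^\dagger .
\tag{A.2}
$$

**Fermi constant.** Exchange at zero momentum gives $v^{-2}=j^\dagger G(h)^{-1}j$, where $j$ collects the couplings to the lepton current. Leptons and Higgs are both doublets of the unbroken SU(2)$_L$, so $|j^\dagger u|=1$, as in the SM. The Cauchy–Schwarz inequality gives $1\le(j^\dagger G^{-1}j)(u^\dagger Gu)$, that is,

$$
v\le F .
\tag{A.3}
$$

**Derivation of (3.3).** The Jacobi equation gives

$$
\frac{J(t)u}{t}=e_W-\frac{t^2}6Re_W+O(t^3),\qquad
J(t)b_i=e_i+t\,J'(0)b_i-\frac{t^2}2Re_i+O(t^3).
$$

The Gram matrix of these vectors has first entry $1-\frac{t^2}3e_W^\dagger Re_W$, and its mixed entries are $O(t^2)$. Its heavy block is $1+2tS+t^2(S^2+A^\dagger A-R_{\rm h})$, where $(R_{\rm h})_{ij}=e_i^\dagger Re_j$. By (A.2), $\det G$ is even in $t$, so

$$
\log\det G=\text{const}+2\log|t|-t^2\Big(\tfrac13e_W^\dagger Re_W+\mathrm{Tr}\,R_{\rm h}+\mathrm{Tr}\,S^2-\mathrm{Tr}\,A^\dagger A\Big)+O(t^4).
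$$

Equation (3.3) follows from $\sum_ns_n=\frac v2\,\partial_t\log\det G$ at $t=h$.

## Appendix B: models with no extra vertex

We prove (2.7) in case (a). Define the index form

$$
I(Y)=\int_0^h\big(|Y'|^2-Y^\dagger RY\big)\,dt .
$$

For any vector $c$, let $y(t)=J(t)c$. Then $y(0)\perp e_W$ by (A.1), while $y'(0)$ is a multiple of $e_W$ by hypothesis. Integrating by parts with (2.6),

$$
I(y)=y(h)^\dagger y'(h)=\tfrac12\,c^\dagger G'(h)\,c .
\tag{B.1}
$$

Write $y(h)=x\,e_W+x_\perp$ with $x_\perp\perp e_W$. Consider the trial field

$$
Y(t)=x\,\frac{\sigma(t)}{\sigma(h)}\,e_W+x_\perp,\qquad \sigma(t)=\frac{\sin\sqrt k\,t}{\sqrt k}.
$$

The difference $D=Y-y$ has $D(h)=0$ and $D(0)\perp e_W$. The cross term in $I(y+D)$ is the boundary term $2\,\mathrm{Re}\,[y'^\dagger D]_0^h$, which vanishes.

Since $D(h)=0$, Wirtinger's inequality gives $\int|D'|^2\ge(\pi/2h)^2\int|D|^2$. The upper bound on $R$ then gives $I(D)\ge0$, so $I(y)\le I(Y)$. The lower bound on $R$ gives

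$$
I(Y)\le\frac{|x|^2}{\sigma(h)^2}\int_0^h(\sigma'^2-k\sigma^2)\,dt=|x|^2\,\frac{\sigma'(h)}{\sigma(h)} .
$$

We have obtained the matrix inequality

$$
\tfrac12\,c^\dagger G'(h)\,c\le\sqrt k\cot(\sqrt k\,h)\,\big|e_W^\dagger J(h)c\big|^2 .
\tag{B.2}
$$

The vectors $z_n=J(h)c_n/m_n$ are orthonormal, and (B.2) says that $s_n\le\eta\,|e_W^\dagger z_n|^2$. In the $W$ sector $\eta\ge0$, because $\sqrt k\,h\le\pi/2$. Bessel's inequality then bounds the sum over any subset of states by $\eta$. In the other sectors $e_W=0$, and each $s_n\le0$.

Finally, (B.2) also holds with $h$ replaced by any $t\le h$. Taking $c=u$ gives $(\log|Ju|)'\le(\log\sigma)'$. Since $|Ju|/\sigma\to1$ as $t\to0$, we find $F\le\sigma(h)$. Together with (A.3), this gives

$$
\eta\le\cos(\sqrt k\,h)\le\sqrt{1-kv^2},
$$

which completes case (a).

## Appendix C: models with no mixing with physical scalars

In case (b) the matrix $R\ge0$ is constant. It preserves the subspace in which $J$ takes its values, because $RJ=-J''$. We may therefore take $J(t)$ to be a $d\times d$ matrix. It is an entire function of $t$ of exponential type, and $J(h)$ is invertible.

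### C.1 The propagator at zero momentum

We first show that

$$
P(t)\equiv G(t)^{-1}=\frac{uu^\dagger}{t^2}+b+\sum_{t_\ell\ne0}\frac{r_\ell}{(t-t_\ell)^2},\qquad b\ge0,\quad r_\ell\ge0,
\tag{C.1}
$$

where the $t_\ell$ are real zeros of $\det J$. The method is the Weyl function construction of spectral theory, with $t$ playing the role of the spectral parameter.

Let $y\not\equiv0$ solve $y''=-Ry$, and define $q=\mathrm{Im}\,(y^\dagger y')$ at complex $t=x+i\rho$. On the real axis $q$ is a constant $q_0$. Away from it,

$$
\partial_\rho\,q=-\big(|y'|^2+y^\dagger Ry\big).
$$

If $y$ vanishes at a non-real point $t_*$, then $q(t_*)=0$. Integrating from the real axis shows that $q_0$ is non-zero and has the sign of $\mathrm{Im}\,t_*$. A solution $y=Jc$ has $q_0=0$ by (A.1). Hence all zeros of $\det J$ are real.

Let $L(t)$ be the matrix solution with $L(h)=0$ and $L'(h)=(J(h)^\dagger)^{-1}$, and define $m(t)=J^{-1}L$. Fix $t_*$ in the upper half-plane and a vector $c\ne0$, and put $a=m(t_*)c$. The solution $y=Lc-Ja$ vanishes at $t_*$. Evaluating $q_0$ at $t=h$ with (A.1) gives

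$$
0<q_0=-\mathrm{Im}\,(a^\dagger c)=\mathrm{Im}\big(c^\dagger m(t_*)c\big).
$$

Thus $m$ is a matrix Herglotz function: it is analytic with positive imaginary part in the upper half-plane.

On the real axis the Wronskian $J^\dagger L'-J'^\dagger L$ equals one. Using (A.1),

$$
m'=J^{-1}\big(L'-J'J^{-1}L\big)=(J^\dagger J)^{-1}=P .
$$

Since $m(h)=0$ and $m'$ is Hermitian, $m$ is Hermitian near $h$. By analytic continuation it is Hermitian on the whole real axis, away from its poles.

The representation theorem [18] states that a matrix Herglotz function has the form

$$
m(t)=m_0+bt+\int\Big(\frac1{\lambda-t}-\frac{\lambda}{1+\lambda^2}\Big)\,d\Omega(\lambda),
$$

with $m_0$ Hermitian, $b\ge0$, and $\Omega$ a non-negative matrix measure determined by the boundary values of $\mathrm{Im}\,m$. Here $\Omega$ is concentrated on the poles. Differentiation gives (C.1), apart from the identification of the coefficient of $1/t^2$.

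To find that coefficient in the $W$ sector, complete $u$ to a basis $B=(u,b_1,\dots,b_{d-1})$ and write

$$
J(t)B=\hat J(t)\,\mathrm{diag}(t,1,\dots,1).
$$

The first column of $\hat J(0)$ is the unit vector $e_W$. The other columns are independent and orthogonal to it. Therefore $tJ^{-1}\to ue_W^\dagger$ and $t^2P\to uu^\dagger$. In the other sectors there is no pole at $t=0$. This proves (C.1).

### C.2 Partial sums

We freeze the $W$ pole at its vacuum value and define

$$
\hat P(t)=P(t)-\frac{uu^\dagger}{t^2}+\frac{uu^\dagger}{h^2}.
$$

By assumption 2 and (A.2), $\hat P$ is regular on $[-h,h]$. It agrees with $P$ at both endpoints. Let $U=(c_1,\dots,c_N)$ contain the $N$ lightest eigenvectors at $t=h$, and set

$$
\Delta(t)=\det\big(U^\dagger\hat P(t)\,U\big).
$$

Decompose $b$ and the $r_\ell$ into non-negative matrices of rank one. By the Cauchy–Binet formula, $\Delta$ is a sum, with non-negative coefficients, of products of factors $(t-t_\ell)^{-2}$. Each product is log-convex on $[-h,h]$, so $\Delta$ is convex there.

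The value $\Delta(h)$ is the product of the $N$ largest eigenvalues of $P(h)$. By (A.2), $P(-h)$ has the same eigenvalues, and Cauchy interlacing gives $\Delta(-h)\le\Delta(h)$. Convexity then implies

$$
\Delta'(h)\ge\frac{\Delta(h)-\Delta(-h)}{2h}\ge0 .
$$

At $t=h$ we have $\hat P'=-PG'P+2uu^\dagger/h^3$, and $U^\dagger PU$ is diagonal with entries $m_n^{-2}$. Hence

$$
0\le\frac{\Delta'(h)}{\Delta(h)}=-\frac2v\sum_{n=1}^Ns_n+\frac2{h^3}\sum_{n=1}^Nm_n^2\,|c_n^\dagger u|^2 .
$$

The last sum is at most $u^\dagger G(h)u=F^2$, and it vanishes when $u=0$. This proves (2.7) with $\eta=vF^2/h^3$.

For constant $R$ we have $J(h)u=R^{-1/2}\sin(h\sqrt R)\,e_W$, so $F\le h$. With (A.3), this gives $\eta\le v/h\le1$, which completes case (b).

### C.3 The total

At any real zero of $\det J$, the matrix $J'$ is injective on $\ker J$. By (A.1), it maps this kernel into the orthogonal complement of the range of $J$. The factorisation used above at $t=0$ then shows that the order of the zero is $\mu_\ell=\dim\ker J(t_\ell)$.

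The function $\det J$ is entire of exponential type and has only real zeros. Its modulus is even on the real axis by (A.2). Hadamard's factorisation therefore gives, for real $t$,

$$
|\det J(t)|=\text{const}\;|t|^{\mu_0}\prod_{t_\ell>0}\Big|1-\frac{t^2}{t_\ell^2}\Big|^{\mu_\ell}.
$$

Since $\sum_ns_n=v\,\partial_t\log|\det J|$ at $t=h$, this proves (2.9).
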